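\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pw}{\mathbb P^{o,\mathrm w}}
\newcommand{\Ew}{\mathbb E^{o,\mathrm w}}
\newcommand{\Past}{\operatorname{Past}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}

\title{Moments of the return probability on an induced component\\of the uniform spanning forest}
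\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the subgraph of $\Z^d$ induced by the uniform spanning forest tree through the origin, and let $p_{2n}$ be the return probability of simple random walk on $H$. Li, Liu and Peres (2026) identified the typical order $a_d(n)$ of $p_{2n}$ for $d\ge5$ and asked about its mean and higher moments. We prove that $\E[p_{2n}^q]\asymp a_d(n)^q$ for every $q>0$ and every $d\ge6$. In particular, the annealed return probability in dimension six has order $1/n$. The restriction $d\ge6$ is necessary: in dimension five we enlarge the known range of $q$, but show that the estimate fails for large $q$. We also prove that $\limsup_n p_{2n}/a_d(n)=\infty$ almost surely for $d\ge8$.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}
For $d\ge5$, the uniform spanning forest of $\Z^d$ consists of infinitely many one-ended trees \cite{Pemantle,BLPS}. Each tree is four-dimensional as a subset of the lattice \cite{BKPS}. Barlow and J\'arai \cite{BJ} bounded the tails of its volume. Hutchcroft \cite{H} found the exponents of its finite branches and proved that its spectral dimension is $4/3$.

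Lyons, Peres and Sun \cite{LPS} added to a tree all lattice edges between its vertices. They proved that the resulting graph is recurrent for $d\ge8$, and that the tree is a wired uniform spanning forest of this graph. Li, Liu and Peres \cite{LLP} then showed that the graph is transient for $d=5$ and recurrent for $d\ge6$, and determined the typical order of its return probabilities. Their paper is the closest to ours, and we use its cut and deletion identities throughout.

For $5\le d\le8$, the upper bounds of \cite{LLP} rest on first moments of cut sums and give only polynomial tails. These tails are not integrable in dimensions five and six, and they control a bounded range of moments in dimensions seven and eight. Such restrictions are sometimes real, since rare traps can dominate an annealed quantity. We show that they can all be removed for $d\ge6$, and that some restriction must remain for $d=5$. Related tail and fluctuation results for critical branching trees and the planar spanning tree are in \cite{BK,BCK}.

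\subsection{Model and main results}
Fix $d\ge5$. Let $F$ be the uniform spanning forest of $\Z^d$, let $T$ be its tree through the origin $o$, and let $H$ be the subgraph of $\Z^d$ induced by $T$. Write $\PP,\E$ for the forest law and expectation, $p_n^H(x,y)$ for the kernel of simple random walk on $H$, and $p_n=p_n^H(o,o)$. By \cite[Theorem~1.2]{LLP}, $p_{2n}/a_d(n)$ and its reciprocal are tight, where $a_d(n)$ is given in the following table. The third column lists the orders $q>0$ for which the estimates of \cite{LLP} give
\begin{equation}\label{eq:moment}
 \E[p_{2n}^q]\asymp a_d(n)^q\qquad(n\ge1).
\end{equation}
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}l}
\toprule
d&a_d(n)&\text{Previous range}&\text{Range proved here}\\\midrule
5&n^{-4/3}&q<3/4&q<3/4+\delta_0;\ \text{false for large }q\\
6&n^{-1}&q<1&\text{all }q\\
7&n^{-4/5}&q<5/4&\text{all }q\\
8&(n\log(2+n))^{-2/3}&q<3/2&\text{all }q\\
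\ge9&n^{-2/3}&\text{all }q&\text{(unchanged)}\\\bottomrule
\end{array}
\]
Our first theorem shows that the moments change behavior at the recurrence threshold.

\begin{theorem}[Moments]\label{thm:main}
For $d\ge6$, the estimate \eqref{eq:moment} holds for every $q>0$. In particular, $\E p_{2n}\asymp1/n$ in dimension six.

For $d=5$, there is $\delta_0>0$ such that \eqref{eq:moment} holds for $0<q<3/4+\delta_0$, whereas $\sup_n\E[(n^{4/3}p_{2n})^q]=\infty$ for all sufficiently large $q$.
\end{theorem}

The second theorem concerns a fixed realization of $H$.

\begin{theorem}[Almost-sure behavior]\label{thm:as}
For $d\ge6$ and $\varepsilon>0$, almost surely $p_{2n}\le a_d(n)(\log n)^\varepsilon$ for all large $n$. For $d\ge8$, almost surely $\limsup_np_{2n}/a_d(n)=\infty$.
\end{theorem}

\emph{Comparison with earlier results.} In dimension six, the previous upper bounds were $C(\log n)/n$ in mean and $C(\log n)(\log\log n)^{1+\varepsilon}/n$ almost surely. The infinite limit superior was known for $d=5,6,7$. The two theorems answer the first part of Question~1 and all of Questions~3 and~4 in \cite[Section~6]{LLP}.

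\emph{What remains.} We do not determine the order of $\E p_{2n}$ in dimension five, which is Question~2 there, and we do not improve the almost-sure lower bounds. Our upper bound for $d=8$ takes the mean contact estimate \cite[Proposition~5.1]{LLP} as an input. No other part of the paper uses it.

\subsection{How the forest geometry enters}
Removing an edge of the ray from $o$ splits $T$ into a finite and an infinite part. Return probabilities are controlled by sums, along the ray, of the reciprocal number of lattice edges between the two parts. We prove two new estimates on these cut sizes.

\emph{Several cuts.} The ray edges in a box of radius $r$ contribute at most $Cr^{d-6}$ to the mean of the sum. Proposition~\ref{prop:joint} shows that this bound multiplies over any fixed number of separated boxes.

\emph{Small cuts.} For $d\le7$, the natural size of a cut at scale $s$ is $s^{8-d}$. The first moment bound of \cite{LLP} shows that the proportion of cuts smaller by a factor $\varepsilon$ is $O(\varepsilon)$. Proposition~\ref{prop:small} improves this to $O(\varepsilon^{1+\delta})$. This gain removes the logarithm in dimension six.

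\subsection{Proof strategy}
For the first estimate we delete $k$ ray edges simultaneously, mark a path in each resulting finite tree, and separate the paths by a determinant inequality.

For the second, we order space so that the points following a given contact contain whole annuli around it. Counting first contacts gives the exponent one. Each of these annuli then has a positive conditional chance of creating further contacts, which raises the exponent. Comparing a nonintersection event with an exactly computable one is an idea familiar from intersections of random walks \cite[Chapter~3]{Lawler}.

A pigeonhole argument over scales, in the spirit of Frostman's lemma, converts the two estimates into high moments. In dimension eight we use concentration along the ray instead. The passage from cut sums to returns follows \cite[Section~4.2]{LLP}, with an additional localization of the cut weights. Finally, large returns come from a positive correlation inequality for the events that $T$ avoids given boxes.

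\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the inputs and proves a volume estimate conditional on a path. Section~\ref{sec:cuts} treats the cut sizes, and Section~\ref{sec:returns} derives the moment bounds. Section~\ref{sec:large} proves the failure of high moments for $d=5$ and the fluctuations for $d\ge8$. Section~\ref{sec:questions} lists open questions.

\section{Preliminaries}\label{sec:prelim}
We state the results taken from the literature, and then introduce weights that count a tree through its vertices.

\subsection{Notation}
Write $|x|$ for the supremum norm, $\langle x\rangle=1+|x|$, $Q_r(x)=\{y\in\Z^d:|y-x|\le r\}$ and $Q_r=Q_r(o)$. The notation $X\lesssim Y$ means $X\le CY$. Constants may depend on $d$ and on fixed parameters such as $k$ and $q$. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. On $H$, let $\pi$ be the degree, $P_H$ the transition operator, $\cE(f)$ the Dirichlet energy, and $\partial_HA$ the edge boundary.

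The lattice walk $S$ has law $P_x$, kernel $p_t^G$, Green function $g$, hitting times $\tau_A$ and return times $\tau_A^+$. Loop erasure is denoted by $\LE$. Put $e_O(v)=P_v(\tau_O^+=\infty)$ and $\Capa(O)=\sum_{v\in O}e_O(v)$. We use the following standard facts \cite{LL}:
\begin{gather*}
 g(x,y)\asymp\langle x-y\rangle^{2-d},\qquad \sum_zg(x,z)g(z,y)\lesssim\langle x-y\rangle^{4-d},\\
 P_x(\tau_O<\infty)=\sum_{v\in O}g(x,v)e_O(v),\qquad \Capa(O)\ge|O|^2\Big/\sum_{v,v'\in O}g(v,v').
\end{gather*}
Kac's moment bound states that, for $V\ge0$,
\begin{equation}\label{eq:kac}
 E_x\Big(\sum_tV(S_t)\Big)^k\le k!\Big(\sup_{y\in\operatorname{supp}V}\sum_zg(y,z)V(z)\Big)^k.
\end{equation}

The \emph{future} of $x$ is its path to infinity in $F$, or to a root in a rooted forest. The future of $o$ is $\gamma=(r_0,r_1,\ldots)$. The set $\Past(x)$ consists of the vertices whose future contains $x$. We write $F[D]$ for the restriction of $F$ to edges inside $D$. For $x\in\gamma$, let $b(x;D)$ count the edges of $\partial_H\Past(x)$ whose endpoint in $\Past(x)$ lies in $D$, and put
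\[
 b(x)=b(x;\Z^d),\qquad b_h(x)=b(x;Q_h(x)).
\]
Since $\gamma$ has the law of $\LE(S)$, \eqref{eq:kac} gives $\|\,|\gamma\cap Q_r(z)|\,\|_q\lesssim r^2$ for all $q$ and $r\ge1$.

\subsection{Uniform spanning trees and forests}
The first lemma gathers known properties of the forest. The forms below, apart from negative correlation, are recorded in \cite[Lemmas~2.1--2.6 and~2.13]{LLP}.

\begin{lemma}[{\cite{BLPS,LP,H,BKPS,BJ}}]\label{lem:facts}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Given the futures of some vertices, the other edges form the forest rooted at these futures and infinity. Adding roots decreases this forest stochastically. Its restrictions to distinct components of the complement of the roots are independent. Increasing events depending on disjoint finite edge sets are negatively correlated.
\item Given finitely many futures, and also in the presence of further roots, the branch hanging from a vertex of these futures has lattice diameter at least $R$ with probability $O(R^{-2})$. It has at least $t$ vertices with probability $O(t^{-1/2})$.
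\item The volume $V_R=|H\cap Q_R|$ satisfies $\|V_R\|_q\lesssim R^4$ for all $q$. The component of $o$ in $F[Q_R]$ has at most $R^4/\lambda$ vertices with probability $O(e^{-c\lambda^{1/3}})$.
\item The ball of radius $m$ about $o$ in the metric of $T$ has at most $m^2/\lambda$ vertices with probability $O(e^{-c\lambda^{1/5}})$. The ray leaves $Q_R$ within $R^2/\lambda$ steps with probability $O(e^{-c\lambda})$.
\end{enumerate}
\end{lemma}

\subsection{Finite cuts and deletion}
Let $F^o$, with law $\Pw$, be the forest rooted at $o$ and infinity, and let $A_o$ be its finite tree containing $o$. The following identities build on \cite{LPS,KKW}.

\begin{lemma}[{\cite[Lemmas~2.7, 2.8, 2.14 and~4.2]{LLP}}]\label{lem:LLP}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $A\subset H$ be finite and connected, and let $e\in\partial_HA$. The conditional probability given $H$ that $A$ is the past of a vertex with outgoing edge $e$ does not depend on $e$. Call it $w_A$. If $f$ is finitely supported and $\mu=\pi(I-P_H)f$, then
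\begin{equation}\label{eq:dipole}
 f(o)-f(x)=\sum_Aw_A(\ind_A(o)-\ind_A(x))\mu(A),\qquad \cE(f)=\sum_Aw_A\mu(A)^2.
\end{equation}
\item For a constant $r_G$ and all measurable $\Phi\ge0$,
\[
 \E\sum_{e\in\gamma}\Phi(F-e,e)=r_G\,\Ew\sum_{e\in\partial A_o}\Phi(F^o,e).
\]
\item If $K_s$ counts the infinite trees of $F^o$ meeting $Q_{2s+1}$, then $\Ew[K_s;A_o\not\subset Q_{s-1}]\lesssim s^{d-6}$.
\end{enumerate}
\end{lemma}

Part (i) allows us to use only some of the exit edges. Let $\varphi\ge0$ be a function of $A$. When $\varphi(A)>0$, let $D(A)$ be a vertex set containing the inner endpoint of some edge of $\partial_HA$. Both may depend on $H$. Averaging over the edges with inner endpoint in $D(A)$ gives
\begin{equation}\label{eq:localize}
 \sum_{A\ni o}w_A\varphi(A)=\E\bigg[\sum_{x\in\gamma}\frac{\varphi(\Past(x))\ind_{\{x\in D(\Past(x))\}}}{b(x;D(\Past(x)))}\,\bigg|\,H\bigg].
\end{equation}

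\subsection{Counting trees by witnesses}
We isolate the layering device used in the proof of \cite[Lemma~2.14]{LLP}.

\begin{lemma}[Layers]\label{lem:layers}
Let $\xi$ be an integer-valued measure with $\xi(Q_r(z))\ge1$, and let $t\ge1$. Put $W_j=Q_{r+r/(j+1)}(z)$, $t_j=2^{-j}t$ and $h_j=r/(j(j+1))$. The least $j\ge0$ with $\xi(W_j)\ge t_j$ is at most $1+\log_2t$. If it is positive, then $\xi(Q_{h_j}(x))<2t_j$ for all $x\in W_j$.
\end{lemma}
\begin{proof}
The condition holds once $t_j\le1$, and $Q_{h_j}(x)\subset W_{j-1}$ for $x\in W_j$.
\end{proof}

For an integer $r\ge1$ and $x\in\cC\subset\Z^d$, define
\[
 \omega_r(x,\cC)=r^{-4}\Big(1+\sum_{j\ge1}2^j\ind\{|\cC\cap Q_{h_j}(x)|<2^{1-j}r^4\}\Big).
\]
This weight decreases in $\cC$. Lemma~\ref{lem:layers} with $t=r^4$ gives
\begin{equation}\label{eq:witness}
 \sum_{x\in\cC\cap Q_{2r}(z)}\omega_r(x,\cC)\ge1\qquad\text{whenever }\cC\cap Q_r(z)\ne\varnothing.
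\end{equation}
To estimate the weights we need two facts about loop-erased walk. The first is a standard comparison (see \cite{Masson}), and the second follows from the estimates of Barlow and J\'arai.

\begin{lemma}[Loop-erased segments]\label{lem:lerw}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose $Y\cap Q_{4r}(x)=\varnothing$. Under $P_x(\,\cdot\mid\tau_Y<\infty)$, stop $\LE(S[0,\tau_Y])$ when it first reaches distance $r$ from $x$. Its law has density at most $C$ with respect to that of $\LE(S)$ stopped in the same way.
\item Let $m_0\le m\le n/8$, where $m_0$ is a constant. Condition on $\gamma$ up to its first vertex $v$ with $|v|=n$. With probability at least $c$, the next stretch of $\gamma$, up to distance $m$ from $v$, contains a set of capacity at least $cm^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\alpha$ be a possible initial segment with endpoint $v$. For a matrix $g$, write $g[\alpha]$ for its restriction to the vertices of $\alpha$. By \cite[Chapter~9]{LL}, the two unnormalized probabilities of $\alpha$ are
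\[
 (2d)^{-|\alpha|}\det g_{Y^c}[\alpha]\,P_v(\tau_Y<\tau_\alpha^+)\quad\text{and}\quad(2d)^{-|\alpha|}\det g[\alpha]\,P_v(\tau_\alpha^+=\infty),
\]
where $g_{Y^c}$ is the Green function killed on $Y$. The first determinant is the smaller one. Let $p$ be the probability that the walk from $v$ leaves $Q_{2r}(x)$ before $\tau_\alpha^+$. Then $P_v(\tau_\alpha^+=\infty)\gtrsim p$, while Harnack's inequality gives $P_v(\tau_Y<\tau_\alpha^+)\lesssim pP_x(\tau_Y<\infty)$.

(ii) Let $e$ be an outward normal to $Q_n$ at $v$, and put $A=Q_{m/4}(v+me/2)$. By \cite[Corollary~3.10]{BJ}, with conditional probability at least $c_0$ the stretch meets $A$ in a set $O$ with $|O|\ge c_0m^2$. By the domain Markov property \cite[Lemma~3.1]{BJ}, $O$ lies in the range of a walk conditioned to avoid the initial segment. Harnack's inequality bounds the Green function of that walk by $Cg$ on $Q_{3m/8}(v+me/2)$. Hence it visits $y\in A$ and then $y'\in A$ with probability $O(m^{2-d}g(y,y'))$. Since $\sum_yg(o,y)^2<\infty$, the conditional mean of $\sum_{y,y'\in O}g(y,y')$ is $O(m^2)$. Markov's inequality and the lower bound on capacity finish the proof.
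\end{proof}

For a simple path $\eta$ from $x$, sample the forest rooted at $\eta\cup Q_r(x)^c$. Let $\cC(\eta)$ be the set of vertices attached to $\eta\cap Q_r(x)$, including these roots. Let $\theta(\eta)$ be the mean of $\omega_r(x,\cC(\eta))$.

\begin{lemma}[Weights given a path]\label{lem:weights}
If $Y\cap Q_{4r}(x)=\varnothing$ and $\eta=\LE(S[0,\tau_Y])$, then
$E_x[\theta(\eta)^2\mid\tau_Y<\infty]\lesssim r^{-8}$.
\end{lemma}
\begin{proof}
The argument adapts \cite[Section~5]{BJ}. By Jensen's and Minkowski's inequalities, it suffices to show, for $h\le r/2$ and small $\lambda$, that $|\cC(\eta)\cap Q_h(x)|<\lambda h^4$ has probability $O(\exp(-c\lambda^{-1/4}))$. We may assume $\lambda h^4>1$. Put $m=\lceil K\lambda^{1/4}h\rceil$ with $K$ a large constant.

Choose order $\lambda^{-1/4}$ radii in $[h/2,3h/4]$, spaced $10m$ apart. Let $v_i$ be the first vertex of $\eta$ at the $i$th of these distances from $x$. Call $i$ good if $\eta\cap Q_m(v_i)$ has capacity at least $cm^2$. By Lemma~\ref{lem:lerw}, a fixed proportion of the indices are good, except with probability $O(\exp(-c\lambda^{-1/4}))$.

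Given $\eta$, add as roots all vertices outside the boxes $Q_{4m}(v_i)$. This shrinks $\cC(\eta)$ and makes the boxes independent. In a good box, let $V$ count the vertices attached to $\eta$, and let $q(w)$ be the probability that the walk from $w$ hits $\eta$ before leaving the box. The last-exit decomposition gives $q\gtrsim m^{4-d}$ on $Q_m(v_i)$, so $\E V\gtrsim m^4$. In Wilson's algorithm, the walk from $w'$ either hits $\eta$ directly or first meets the walk from $w$. Thus, with all sums over the box,
\[
 \E V^2\le(\E V)^2+\sum_{w,w',v}g(w,v)g(w',v)q(v)\le(\E V)^2+Cm^4\E V.
\]
By the Paley--Zygmund inequality, each good box has $V\ge cm^4\ge\lambda h^4$ with probability at least $c$. The claim follows.
\end{proof}

\section{Cut sizes along the ray}\label{sec:cuts}
We prove the two estimates described in the introduction and combine them to bound moments of reciprocal cut sums.

\subsection{Several cuts at once}
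Deleting $k$ ray edges shows that separated boxes contribute multiplicatively.

\begin{proposition}[Joint cut sums]\label{prop:joint}
Let $r\ge1$ be an integer, and let $z_0=o,z_1,\ldots,z_k$ have mutual distances at least $100r$. With $B_i=Q_r(z_i)$,
\[
 \E\prod_{i=1}^k\ \sum_{x\in\gamma\cap B_i}\frac1{b(x;B_i)}\lesssim r^{k(d-6)}.
\]
\end{proposition}
\begin{proof}
The product is determined by finitely many futures. Running Wilson's algorithm with the same walks makes it the almost-sure limit of its versions in wired boxes. By Fatou's lemma it suffices to prove a uniform bound in a large wired box. Let $Z$ be the number of its spanning trees. At the cost of a factor $k!$, assume that the chosen vertices $x_i\in B_i$ occur along the ray in the order $x_1,\ldots,x_k$.

\emph{Deletion.} Remove their outgoing edges. This produces a spanning forest $F'$ with trees $A_1\ni o,A_2,\ldots,A_k$ that avoid the sink. Let $A_{k+1}$ be the tree containing the head of the last edge, once the sink is removed. If $m_i$ counts the lattice edges from $A_i\cap B_i$ to $A_{i+1}$, then $b(x_i;B_i)\ge m_i$. Given $(F',A_1,\ldots,A_{k+1})$, there are $\prod_im_i$ choices for the deleted edges. The expectation is therefore at most $Z^{-1}$ times the number of such tuples in which $A_i$ meets $B_i$ and $A_{i+1}$ meets $Q_{r+1}(z_i)$ for each $1\le i\le k$.

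\emph{Witnesses.} Put $D_i=Q_{40r}(z_i)$. For $x\in D_i$, write $\omega(x)$ for $\omega_r(x,\cC)$, where $\cC$ is the component of $x$ in $F'[D_i]$. For $0\le i<k$, the tree $A_{i+1}$ leaves $D_i$. It therefore contains a component of $F'[D_i]$ that meets both $Q_{r+1}(z_i)$ and the sphere of radius $20r$ about $z_i$. For $i=0$ we take the component of $o$.

By \eqref{eq:witness}, we may insert a sum over a path $\eta_i\subset A_{i+1}\cap D_i$ from $v_i\in Q_{4r}(z_i)$ to $y_i$, where $18r\le|y_i-z_i|\le22r$, with weight $\omega(v_i)\omega(y_i)$. For $i=0$ we take $v_0=o$ and use only the weight $\omega(y_0)$. Likewise, the number of choices for $A_{k+1}$ is at most $\sum_{x\in Q_{4r}(z_k)}\omega(x)$.

\emph{Separating the paths.} Fix $\eta_0,\ldots,\eta_{k-1}$. The remaining edges of $F'$ form a forest rooted at these paths and the sink. Let $\Delta$ be the Dirichlet Laplacian of the wired box. The matrix-tree theorem, Jacobi's identity and Fischer's inequality show that the number of such forests is
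\[
 Z\det\Delta^{-1}\Big[\bigcup_i\eta_i\Big]\le Z\prod_i\det\Delta^{-1}[\eta_i]\le Z\prod_i\varpi(\eta_i),\qquad \varpi(\eta):=\det\frac{g[\eta]}{2d}.
\]
The last step uses $\Delta^{-1}\le g/(2d)$ as quadratic forms. For a path from $v$ to $y$, the number $\varpi(\eta)$ is a constant multiple of $P_v(\tau_y<\infty,\ \LE(S[0,\tau_y])=\eta)$ \cite[Chapter~9]{LL}. It is unchanged when $\eta$ is replaced by its reversal $\bar\eta$.

All the weights decrease in the edge set. Add as roots the vertices outside $D_k$ and the boxes $Q_r(v_i),Q_r(y_i)$, which makes the weights independent. Their mean over the rooted forests is then at most
\[
 Cr^{d-4}\,\theta(\bar\eta_0)\prod_{i=1}^{k-1}\theta(\eta_i)\theta(\bar\eta_i).
\]
The factor $r^{d-4}$ comes from Lemma~\ref{lem:weights} with $Y=D_k^c$. Apply the same lemma with $Y$ a single endpoint, together with Cauchy--Schwarz. The sum over $(y_0,\eta_0)$ is $O(r^dr^{2-d}r^{-4})=O(r^{-2})$. For $1\le i<k$, the sum over $(v_i,y_i,\eta_i)$ is $O(r^{2d}r^{2-d}r^{-8})=O(r^{d-6})$. The product of all these bounds is $O(r^{k(d-6)})$.
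\end{proof}

\subsection{Small cuts}
The next proposition is the main estimate of the paper.

\begin{proposition}[Small cuts]\label{prop:small}
For $d=5,6,7$, there is $\delta\in(0,1]$ such that, for $1\le h\le s$ and $M\ge1$,
\[
 \E\,\#\{x\in\gamma:s\le|x|<2s,\ b_h(x)\le M\}\lesssim s^2\Big(\frac sh\Big)^d\Big(\frac M{h^{8-d}}\Big)^{1+\delta}.
\]
\end{proposition}
\begin{proof}
Write $M=(h/\lambda)^{8-d}$. Since $\E|\gamma\cap Q_{2s}|\lesssim s^2$ and $b_h$ increases in $h$, we may assume that $h\le s/100$ and that $\lambda$ is large. Fix a unit vector $e$. In $F^o$, put $E_x=\{x\in A_o,\ x+e\notin A_o\}$. On $E_x$, let $\Lambda_x$ be the set of $w\in A_o$ for which $w+e$ lies in the tree of $x+e$. By Lemma~\ref{lem:LLP}(ii), it is enough to find $\delta'>0$ with
\begin{equation}\label{eq:goal}
 \sum_{s\le|x|<2s}\Pw(E_x,\ |\Lambda_x\cap Q_h(x)|\le M)\lesssim s^2(s/h)^d\lambda^{d-8-\delta'}.
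\end{equation}

\emph{Ranking the contacts.} Put $L=41$ and $\mathcal J=\{j:h/\sqrt\lambda\le L^j\le h/L\}$, so that $|\mathcal J|\asymp\log\lambda$. At a level $j\in\mathcal J$, we write $\rho=L^j$ and note that
\begin{equation}\label{eq:rho}
 \rho\ge\sqrt\lambda,\qquad \rho^{8-d}\ge\sqrt\lambda\,M.
\end{equation}
Partition $\Z^d$ into top cubes of side $L^{1+\max\mathcal J}$, using a uniform random shift independent of the forest, and subdivide them $L$-adically. List the points of each top cube by listing its children recursively, always starting with the central child.

Let $\cS(x)$ be the set of $j\in\mathcal J$ such that the cube of side $L^j$ containing $x$ is a central child. Each level belongs to $\cS(x)$ independently with probability $L^{-d}$. For $j\in\cS(x)$, every point of
\[
 U_j=\{w:\rho<|w-x|\le20\rho\}
\]
comes after $x$ in the list. Let $E_x'$ be the event that $E_x$ holds and $\Lambda_x\cap Q_h(x)$ has at most $M$ points outside $\bigcup_{j\in\cS(x)}U_j$. On $E_x'$, the point $x$ is among the first $M$ points of $\Lambda_x$ in its top cube. This can happen at most $M$ times for each top cube and each infinite tree. Lemma~\ref{lem:LLP}(iii) therefore gives, for every shift,
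\begin{equation}\label{eq:first}
 \sum_{s\le|x|<2s}\Pw(E_x')\lesssim M(s/h)^ds^{d-6}\le s^2(s/h)^d\lambda^{d-8}.
\end{equation}
We will prove that, whenever $\cS=\cS(x)$ has at least $L^{-d}|\mathcal J|/2$ elements,
\begin{equation}\label{eq:gain}
 \Pw(E_x,\ |\Lambda_x\cap Q_h(x)|\le M)\le(1-c)^{|\cS|/4}\Pw(E_x')+Cs^{2-d}\lambda^{-5}.
\end{equation}
For each $x$, at least half of the shifts satisfy this condition on $\cS$. Averaging \eqref{eq:gain} over them and using \eqref{eq:first} yields \eqref{eq:goal}.

Fix such $x$ and $\cS$. Choose $\varepsilon>0$, depending only on $d$, so small that
\begin{equation}\label{eq:eps}
 2^{|\cS|}\varepsilon^{|\cS|/4}\le\lambda^{-5}.
\end{equation}

\emph{Regular levels.} On $E_x$, let $\eta$ be the future of $x$, which ends at $o$, and let $\zeta$ be the future of $x+e$. By Wilson's algorithm, their law restricted to $E_x$ is at most $Cs^{2-d}$ times the law of two independent loop-erased walks. The first is the erasure of a walk from $x$ conditioned to hit $o$, and the second starts at $x+e$ and runs to infinity.

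Call $j\in\cS$ \emph{regular} if there are sets
\[
 O_1\subset\eta\cap\{4\rho\le|w-x|\le6\rho\},\qquad O_2\subset\zeta\cap\{8\rho\le|w-x|\le10\rho\}
\]
of capacity at least $\kappa\rho^2$, and if
\[
 I_j:=\sum_{v\in\eta\cap U_j}\sum_{v'\in\zeta\cap U_j}g(v,v')\le\rho^{3/2}.
\]
Apply Lemma~\ref{lem:lerw}(ii) at $n$ successive radii in the relevant shell, with $m=\lfloor\rho/(4n)\rfloor$. For an infinite loop-erased walk, and conditionally on the lower levels, all $n$ trials fail with probability at most $(1-c)^n$. Choose $n$ so that this is at most $\varepsilon$, and then choose $\kappa$ of order $n^{-2}$. By \eqref{eq:eps} and Lemma~\ref{lem:lerw}(i), each of the two capacity conditions fails at no more than $|\cS|/4$ levels, except with probability $O(\lambda^{-5})$.

For the last condition, apply \eqref{eq:kac} to the walk generating $\zeta$. Since $4-d\le-1$,
\[
 \E[I_j^k\mid\eta]\lesssim\max_{y\in U_j}\Big(\sum_{v\in\eta\cap U_j}\langle y-v\rangle^{-1}\Big)^k.
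\]
The walk generating $\eta$ has Green function $O(g)$ in $Q_h(x)$. A second application of \eqref{eq:kac}, with a sum over $y$, gives $\E I_j^k\lesssim\rho^{d+k}$. Taking $k$ large and using \eqref{eq:rho}, we find that $I_j\le\rho^{3/2}$ at all levels, except with probability $O(\lambda^{-5})$.

\emph{Pairs of paths at a regular level.} Fix $\eta,\zeta$ and a regular level. Delete points from $O_i$ until $\kappa\rho^2\le\Capa(O_i)\le\kappa\rho^2+1$. Put $f_i(v)=P_v(\tau_{O_i}<\infty)$. Then $f_i\lesssim\rho^{4-d}$ at distance at least $\rho$ from $O_i$, and $\sum_{v\in U_j}f_i(v)\lesssim\rho^4$. Set
\[
 U^\circ=\{w:3\rho\le|w-x|\le18\rho\},\qquad W=Q_\rho(x+14\rho e).
\]
Let $a>0$ be a constant, to be chosen below. For $w\in W$, run independent walks $X$ from $w$ and $Y$ from $w+e$, stopped on hitting $O_1$ and $O_2$ respectively. Call the pair \emph{admissible} if both walks stop within $a\rho^2$ steps without leaving $U^\circ$, and
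\[
 X\cap Y=X\cap\zeta=Y\cap\eta=\varnothing.
\]
Let $\nu$ be the sum over $w\in W$ of the law of $(X,Y)$, restricted to admissible pairs. We claim that, for large $\lambda$, its total mass satisfies
\begin{equation}\label{eq:nu}
 |\nu|\ge c(a,\kappa)\rho^{8-d}.
\end{equation}
Because $d\ge5$, the first $\rho$ steps of the two walks are disjoint with probability at least $c$. From any position $v$ then reached, the probability of hitting $O_i$ within $a\rho^2/2$ further steps, before leaving $U^\circ$, is at least
\[
 \sum_{t\le a\rho^2/2}\ \sum_{v'\in O_i}P_v(S_t=v',\ S[0,t]\subset U^\circ)\,e_{O_i}(v')\ge c(a,\kappa)\rho^{4-d}.
\]
Here we used the standard lower bound on the killed heat kernel at points of distance at least $\rho$ from the boundary. These pairs have total mass at least $c(a,\kappa)\rho^{8-d}$. It remains to remove those with a forbidden intersection.

For fixed $w$, an intersection $X_t=Y_{t'}$ with $t+t'>\rho$ costs at most
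\[
 \sum_{t+t'>\rho}\ \sum_{v\in U^\circ}p_t^G(w,v)p_{t'}^G(w+e,v)f_1(v)f_2(v).
\]
The terms with $|v-x|\ge11\rho$ contribute $O(\rho^{8-2d}\sum_{n>\rho}n^{1-d/2})=O(\rho^{8-2d-1/2})$. The other terms contribute $O(\rho^{4-2d}\sum_vf_1f_2)=O(\rho^{7-2d})$, since $O_1$ and $O_2$ are at distance at least $2\rho$. Finally, the pairs in which $X$ meets $\zeta$ have mass at most
\[
 \sum_{w\in W}\sum_{v'\in\zeta\cap U_j}g(w,v')f_1(v')f_2(w+e)\lesssim\rho^{6-d}I_j\le\rho^{8-d-1/2}.
\]
The same bound holds for $Y$ meeting $\eta$. This proves \eqref{eq:nu}.

\emph{Open levels.} Put $U_j'=\{w:2\rho<|w-x|<19\rho\}$. Let $\mathcal G$ be generated by the futures of all vertices outside $\bigcup_{j\in\cS}U_j'$, and let $\mathcal B$ be their union. Then $\eta,\zeta\subset\mathcal B$ and $E_x'\in\mathcal G$.

A vertex $v\in U_j'\setminus(\eta\cup\zeta)$ belongs to $\mathcal B$ exactly when its past leaves $U_j'$. Equivalently, there are two forest paths from $v$ to $(U_j')^c\cup\eta\cup\zeta$ that share only $v$. Indeed, at most one of two such paths follows the future of $v$. The other stays in the past of $v$ and so cannot end on $\eta\cup\zeta$. Thus, given $\eta$ and $\zeta$, the event $\{v\in\mathcal B\}$ is increasing in the edges touching $U_j'$. For $v\in U^\circ$ its conditional probability is $O(\rho^{-2})$, by Lemma~\ref{lem:facts}(ii).

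Call a regular level \emph{open} if
\[
 \sum_{v\in\mathcal B\setminus(\eta\cup\zeta)}\nu(v\in X\cup Y)\le|\nu|/2.
\]
An admissible pair visits at most $2a\rho^2+2$ vertices. By Markov's inequality, a regular level fails to be open with conditional probability at most $Ca$, where $C$ depends only on $d$. Choose $a$ so that $Ca\le\varepsilon$. These failures are increasing events on disjoint edge sets, so they are negatively correlated. Using \eqref{eq:eps} once more, we conclude that at least $|\cS|/4$ levels are open, except on a subset of $E_x$ of probability $O(s^{2-d}\lambda^{-5})$.

\emph{Contacts at an open level.} Condition on $\mathcal G$, and let $\sigma(w)$ be the first vertex of $\mathcal B$ on the future of $w$. Define
\begin{gather*}
 \phi_1(w)=f_1(\sigma(w))\ind_{\{\sigma(w)\in\eta\}},\qquad\phi_2(w)=f_2(\sigma(w))\ind_{\{\sigma(w)\in\zeta\}},\\
 N_j=\sum_{w\in W}\phi_1(w)\phi_2(w+e)\le|\Lambda_x\cap U_j|.
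\end{gather*}
Run Wilson's algorithm from $w$ and then from $w+e$. The factor $f_i(\sigma(\cdot))$ is the probability that the driving walk, continued after it stops, hits $O_i$. Hence every admissible pair avoiding $\mathcal B\setminus(\eta\cup\zeta)$ contributes its full mass, and $\E[N_j\mid\mathcal G]\ge|\nu|/2$.

For the second moment, start at $w$ and then at $w'$. The second walk either reaches $\mathcal B$ directly or meets the first path. Since $f_1$ is superharmonic and at most one,
\[
 \E[\phi_1(w)\phi_1(w')\mid\mathcal G]\le f_1(w)f_1(w')+\sum_{v\in U_j}g(w,v)g(w',v)f_1(v)\lesssim\rho^{4-d}\langle w-w'\rangle^{4-d}.
\]
The last bound follows by splitting the sum at $|v-x|=11\rho$. Given two such paths attached to $\eta$, the same calculation bounds the mean of $\phi_2(w+e)\phi_2(w'+e)$, because a walk that hits either path contributes zero. As $d\le7$,
\[
 \E[N_j^2\mid\mathcal G]\lesssim\rho^{8-2d}\sum_{w,w'\in W}\langle w-w'\rangle^{8-2d}\lesssim\rho^{2(8-d)}.
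\]
By \eqref{eq:nu}, the Paley--Zygmund inequality and \eqref{eq:rho}, we have $N_j\ge c\rho^{8-d}>M$ with conditional probability at least $c$. The variables $N_j$ are independent given $\mathcal G$. The event on the left of \eqref{eq:gain} implies $E_x'$ and forces $N_j\le M$ at every open level. This proves \eqref{eq:gain}.
\end{proof}

\subsection{Moments of cut sums}
A large cut sum must either be spread over several boxes of comparable size or contain very small cuts. For $1\le h\le s$, put
\[
 Y(s,h)=\sum_{x\in\gamma,\ s\le|x|<2s}\frac1{b_h(x)}.
\]

\begin{proposition}[Dimensions six and seven]\label{prop:sums}
For $d=6,7$ and every $q\ge1$, we have $\|Y(s,h)\|_q\lesssim s^{d-6}(s/h)^C$.
\end{proposition}
\begin{proof}
Fix a large integer $k$, put $\varepsilon=\min\{\delta/3,1/k\}$, and let $L$ be a large integer depending on $k$. Let $\xi$ be the measure whose atoms are the terms of $Y(s,h)$. Cover the shell by $O((s/h)^d)$ cubes of side $L^J\in(h/L,h]$. It suffices to prove, for each such cube $Q^0$ and $\lambda\ge2$,
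\begin{equation}\label{eq:cubetail}
 \PP(\xi(Q^0)\ge\lambda L^{J(d-6)})\lesssim(s/h)^C\lambda^{-ck},
\end{equation}
with $c$ independent of $k$.

\emph{Selecting a cube.} On this event, choose an $L$-adic subcube $Q$ of greatest depth $i$ such that $\xi(Q)\ge\lambda L^{J(d-6)}u^{-\varepsilon}$, where $u=L^i$. Let $\mathcal A_u$ be the event that this depth is selected.

If $i<J$, every child of $Q$ has mass less than $L^{-\varepsilon}\xi(Q)$. The children of mass at least $\xi(Q)/(2L^d)$ carry half of $\xi(Q)$, so there are at least $L^\varepsilon/2$ of them. Write $r=L^{J-i-1}$ for their side. For large $L$, we can choose $k$ of them at distance at least $100r$ from each other and from $o$. Each lies in a box $B$ of radius $r$ centered in it, and $b_h(x)\ge b(x;B)$ on that child. Proposition~\ref{prop:joint}, Markov's inequality and a union bound over the cubes give
\begin{equation}\label{eq:bound1}
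 \PP(\mathcal A_u)\lesssim u^d(\lambda u^{d-6-\varepsilon})^{-k}.
\end{equation}
This also holds for $i=J$, because atoms are at most one, so that $\mathcal A_u$ is empty unless $\lambda u^{d-6-\varepsilon}\le1$. For $d=7$, summing \eqref{eq:bound1} over $u$ proves \eqref{eq:cubetail}.

\emph{Deep cubes in dimension six.} Put $\ell=L^J/u$. Except with probability $O(1/u)$, each of the $u^d$ cubes of side $\ell$ contains at most $u^\varepsilon\ell^2$ ray vertices, by \eqref{eq:kac}. In that case the vertices with $b_h>M:=2u^{2\varepsilon}\ell^2$ contribute at most $u^{-\varepsilon}/2$ to $\xi(Q)$. On $\mathcal A_u$, the remaining vertices must contribute at least as much. Summing Proposition~\ref{prop:small} over dyadic thresholds gives
\[
 \E\,\xi(\{x:b_h(x)\le M\})\lesssim(s/h)^C(M/h^2)^\delta\lesssim(s/h)^Cu^{-2\delta(1-\varepsilon)}.
\]
Hence $\PP(\mathcal A_u)\lesssim(s/h)^Cu^{-\delta}$. Use this for $u>\lambda^{k/(2d+2)}$. For smaller $u$, use \eqref{eq:bound1}, which is $O(u^{d+1}\lambda^{-k})$. Summation proves \eqref{eq:cubetail}.
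\end{proof}

In dimension five we group the cuts by volume and obtain a moment above the first.

\begin{lemma}[Dimension five]\label{lem:five}
Let $d=5$. There is $p>1$ such that, for $s\ge1$,
\[
 \Big\|\sum_{x\in\gamma}\ind\{s^4\le|\Past(x)|<16s^4\}/b(x)\Big\|_p\lesssim1/s.
\]
\end{lemma}
\begin{proof}
Let $N$ count the ray vertices whose past has size in this range. For $1\le M\le s^3$, let $N_M$ count those that also have $b\le M$. The past of $r_n$ contains the tree ball of radius $n$ about $o$, so Lemma~\ref{lem:facts}(iv) gives $\|N\|_q\lesssim s^2$ for all $q$.

Put $\varepsilon=M/s^3$ and $s'=\varepsilon^{\delta/8}s\ge1$. By mass transport,
\[
 \E N_M=\E[\,|\Past(o)|;\ s^4\le|\Past(o)|<16s^4,\ b(o)\le M].
\]
Either half of $\Past(o)$ lies outside $Q_{s'}$, or half lies inside and $V_{s'}\ge s^4/2$. Transporting mass back in each case gives
\[
 \E N_M\le2\E\,\#\{x\in\gamma\setminus Q_{s'}:b(x)\le M\}+2\E[\,|\gamma\cap Q_{s'}|;\ V_{2s'}\ge s^4/2].
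\]
Apply Proposition~\ref{prop:small} on dyadic shells, with $h$ equal to the radius of the shell. The first term is then $O(M^{1+\delta}(s')^{-1-3\delta})=O(s^2\varepsilon^{1+\delta/2})$. The second is $O(s^2\varepsilon^2)$ by Lemma~\ref{lem:facts}(iii) and Cauchy--Schwarz.

Since $N_M\le N$, interpolation gives $\|N_M\|_p\lesssim s^2\varepsilon^{1+\delta/4}$ for $p$ close to one. The sum in the statement is at most $2N/s^3+2\sum_MN_M/M$, over dyadic $M\le s^3$. The lemma follows.
\end{proof}

\section{Return probabilities}\label{sec:returns}
We reduce the return probability to two cut statistics and bound their moments. This proves \eqref{eq:moment} in the stated ranges and the first assertion of Theorem~\ref{thm:as}.

\subsection{Upper bounds from finite cuts}
Fix $R\ge1$. For $d=5,6$, call $A$ \emph{light} if $|A|\le R^4$. For $d=7,8$, no set is light. For $y\in H$, define
\[
 \sM(y)=\sum_{A\ni y\text{ light}}w_A|A|^{1/2},\qquad \sW(y)=\sum_{A\ni y\text{ not light}}w_A.
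\]
When $d\ge6$, the second sum is restricted to sets $A$ for which some edge of $\partial_HA$ has its inner endpoint in $Q_{2R}(y)$. Let $\mathcal K$ be the component of $o$ in $H\cap Q_R$. The next lemma is a variant of the argument in \cite[Lemma~4.5]{LLP}.

\begin{lemma}[Smoothing]\label{lem:smooth}
Put $\Theta(y)=\sM(y)^2/n^2+\sW(y)/n$. For $d=5$ we have $p_{2n}\lesssim\Theta(o)$. For $d=6,7,8$,
\begin{equation}\label{eq:smooth}
 p_{2n}\lesssim\frac1{|\mathcal K|}+\Theta(o)+\frac1{|\mathcal K|}\sum_{x\in\mathcal K}\Theta(x).
\end{equation}
\end{lemma}
\begin{proof}
Put $\widetilde P=(I+P_H)/2$ and $f=\widetilde P^nf_0$, where $f_0$ is finitely supported and has norm one in $\ell^2(\pi)$. By the spectral theorem, $f$ has norm at most one, $\cE(f)\lesssim1/n$, and $\mu=\pi(I-P_H)f$ has $\ell^2$ norm $O(1/n)$.

Let $x\in\mathcal K$. Every set $A$ separating $o$ from $x$ cuts a path of $H$ inside $Q_R$, so it is counted in one of $\sM(o),\sM(x),\sW(o),\sW(x)$. In \eqref{eq:dipole}, use $|\mu(A)|\lesssim|A|^{1/2}/n$ for the light sets, and Cauchy--Schwarz with the energy identity for the others. This gives $(f(o)-f(x))^2\lesssim\Theta(o)+\Theta(x)$. Averaging over $x\in\mathcal K$ bounds $f(o)^2$ by the right side of \eqref{eq:smooth}.

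For $d=5$, the sum $\sum_{A\ni y}w_A$ is the resistance from $y$ to infinity, which is finite \cite[Theorem~1.1 and Lemma~2.7]{LLP}. Letting $x\to\infty$ in \eqref{eq:dipole} gives $f(o)=\sum_{A\ni o}w_A\mu(A)$, and hence $f(o)^2\lesssim\Theta(o)$.

The supremum of $f(o)^2$ over $f_0$ is $\widetilde P^{2n}(o,o)/\pi(o)$. Even return probabilities decrease, so the binomial expansion gives $\widetilde P^{2n}(o,o)\ge p_{2n}/2$.
\end{proof}

\subsection{Cut statistics in dimensions five to seven}
The estimates of Section~\ref{sec:cuts} control both statistics.

\begin{lemma}\label{lem:stats}
For $d=5$ and $p$ as in Lemma~\ref{lem:five}, $\|\sM(o)\|_p\lesssim R$ and $\|\sW(o)\|_p\lesssim1/R$. For $d=6,7$ and all $q\ge1$, $\|\sM(o)\|_q\lesssim R^2$ and $\|\sW(o)\|_q\lesssim R^{d-6}$ when $R$ is large.
\end{lemma}
\begin{proof}
By conditional Jensen, it suffices to bound the sums inside the expectation in \eqref{eq:localize}. For $d=5$, take $D(A)=\Z^d$ and sum Lemma~\ref{lem:five} over dyadic $s$. For $d=6,7$, the vertex $x=o$ contributes at most $R^2$ to the first statistic and at most one to the second, so we omit it.

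\emph{Volume and position.} For $1\le s\le v$,
\begin{align}
 \PP(\exists x\in\gamma\cap Q_{2s}:|\Past(x)|>v^4)&\lesssim s/v,\label{eq:pos1}\\
 \PP(\exists x\in\gamma:|x|\ge v,\ |\Past(x)|\le s^4)&\lesssim s/v.\label{eq:pos2}
\end{align}
For \eqref{eq:pos1}, the walk generating $\gamma$ visits $Q_{2s}$ after time $sv$ with probability $O((s/v)^{(d-2)/2})$. By Lemma~\ref{lem:facts}(ii), each branch of the ray has size, truncated at $v^4$, of mean $O(v^2)$. So the first $\lceil sv\rceil$ branches have total size above $v^4$ with probability $O(s/v)$. For \eqref{eq:pos2}, either the ray reaches distance $v$ within $sv$ steps, or the tree ball of radius $sv$ has at most $s^4$ vertices. Now apply Lemma~\ref{lem:facts}(iv).

\emph{Light sets.} Only $d=6$ needs an argument. Take $D(A)=\Z^d$. The sum is at most $R^2\sum_sm_sY(s,s)$ over dyadic $s$, where $m_s\le1$ is the largest value of $|\Past(x)|^{1/2}/R^2$ among light pasts of ray vertices with $s\le|x|<2s$. By \eqref{eq:pos1} and \eqref{eq:pos2}, $\E m_s\lesssim\min\{s/R,R/s\}$. H\"older's inequality and Proposition~\ref{prop:sums} give the bound on $\sM(o)$.

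\emph{The other sets.} For each $A$ counted in $\sW(o)$, apply Lemma~\ref{lem:layers} to the inner endpoints of $\partial_HA$, counted with multiplicity. Use $z=o$, $r=2R$ and $t=R^{8-d}$, and let $D(A)$ be the selected layer $W_j$. The sum in \eqref{eq:localize} is then at most $\sum_{s,j}Z_{s,j}$, over dyadic $s\le4R$ and $0\le j\le1+\log_2t$, where
\[
 Z_{s,j}=t_j^{-1}\#\{x\in\gamma:s\le|x|<2s,\ \Past(x)\text{ not light},\ b_{h_j}(x)<2t_j\}.
\]
For $j=0$ the last condition is omitted, and $\|Z_{s,0}\|_q\lesssim R^{d-6}(s/R)^2$.

For $j\ge1$, put $h=\min\{h_j,s\}\ge1$, so that $s/h\lesssim j^2$ and $Z_{s,j}\le2Y(s,h)$. Proposition~\ref{prop:sums}, together with \eqref{eq:pos1} and H\"older's inequality when $d=6$, gives the first bound below. Proposition~\ref{prop:small} gives the second:
\[
 \|Z_{s,j}\|_{2q}\lesssim j^CR^{d-6}(s/R)^c,\qquad \|Z_{s,j}\|_1\lesssim j^C2^{-\delta j}R^{d-6}(R/s)^2.
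\]
For small $\vartheta>0$ we have $\|Z_{s,j}\|_q\le\|Z_{s,j}\|_1^\vartheta\|Z_{s,j}\|_{2q}^{1-\vartheta}$. If also $2\vartheta<c(1-\vartheta)$, this is summable in $s$ and $j$, with sum $O(R^{d-6})$.
\end{proof}

\subsection{Concentration in dimension eight}
Let $d=8$, let $r$ be large, and let $e$ be a unit vector. Define $\phi_r=0$ if $o$ and $e$ are joined in $F[Q_{r^2}]$. Otherwise let $1/\phi_r$ be the number of $w\in Q_r$ such that $w$ is joined to $o$, and $w+e$ to $e$, in $F[Q_{r^2}]$. We use two results of \cite{LLP}:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\E\phi_r\lesssim1/\log r$ (Proposition~5.1 and Lemma~5.6 there).
\item For any set of roots, adding the roots $Q_{r^4}^c$ changes the law of the edges in $Q_{r^2}$ by $O(r^{-12})$ in total variation (Lemma~5.3 there).
\end{enumerate}
Since only a logarithm is at stake, polynomially small errors are harmless in every moment.

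\begin{lemma}\label{lem:eight}
For $d=8$, all $q\ge1$ and large $R$, we have $\|\sW(o)\|_q\lesssim R^2/\log R$.
\end{lemma}
\begin{proof}
Put $r=\lfloor R^{1/100}\rfloor$, $\ell=r^4$ and $m=r^{10}$. For $x\in\gamma$ with outgoing edge $(x,x+e)$, let $\phi(x)$ be the translate of $\phi_r$ to $x$, evaluated after this edge is removed. Then $1/b_r(x)\le\phi(x)\le1$.

Use \eqref{eq:localize} with $D(A)=Q_{2R}$. By \eqref{eq:kac}, the number of ray vertices in $Q_{2R}\setminus Q_{2R-r}$ has $L^q$ norm $O(Rr)$. It therefore suffices to bound $\sum_{x\in\gamma\cap Q_{2R}}\phi(x)$.

\emph{Conditioning on the ray.} Given $\gamma$, the weight $\phi(x)$ decreases in the other edges. Let $\psi(x,\gamma)$ be its mean when those edges form the forest rooted at $\gamma\cup Q_\ell(x)^c$. This depends only on the part of $\gamma$ in $Q_\ell(x)$. Write $\gamma=\LE(S)$, let $\Psi=\sum_{x\in\gamma\cap Q_{2R}}\psi(x,\gamma)$, and let $\mathcal O$ be the time spent by $S$ in $Q_{3R}$. Adding roots outside separated boxes gives
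\[
 \E\Big[\Big(\sum_{x\in\gamma\cap Q_{2R}}\phi(x)\Big)^k\,\Big|\,S\Big]\le\Psi^k+C\ell^8\mathcal O^{k-1}.
\]
The last term accounts for tuples with two points within distance $2\ell+2$. We have $\Psi\le\mathcal O$ and $\|\mathcal O\|_q\lesssim R^2$. By interpolation, it is enough to prove
\begin{equation}\label{eq:Psi}
 \E(\Psi-C\mathcal O/\log R)_+\lesssim R^2r^{-1/2}.
\end{equation}

\emph{Local approximation.} Set $\xi_t=\psi(S_t,\gamma)$ if $S[t+1,\infty)$ avoids $\LE(S[0,t])$, and $\xi_t=0$ otherwise. Then $\Psi=\sum_t\ind_{\{S_t\in Q_{2R}\}}\xi_t$. For $t\ge m$, define $\tilde\xi_t$ in the same way from the path $S[t-m,t+m]$.

A given time interval of length $m/2$ contains a cut time of $S$, except with probability $O(m^{-1/2})$. To see this, as in \cite[Lemma~5.3]{LLP}, choose order $\sqrt m$ times with disjoint windows of length $\sqrt m$ on each side. Independently, each is a cut time of its window with probability at least $c$. Each is crossed by a loop longer than $\sqrt m$ with probability $O(1/m)$.

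Also, $S$ visits $Q_\ell(S_t)$ outside the interval $[t-m/2,t+m/2]$ with probability $O(\ell^6m^{-3})$. If there is no such visit, and both $[t-m,t-m/2]$ and $[t+m/2,t+m]$ contain cut times, then $\xi_t=\tilde\xi_t$. Thus $\PP(\xi_t\ne\tilde\xi_t)\lesssim1/r$.

\emph{The local mean.} Translate $S_t$ to $o$, and condition on the next step being $e$. By reversibility of loop erasure \cite[Lemma~7.2.1]{Lawler}, the reversal of $\LE(S[t-m,t])$ has the law of $\LE(S'[0,m])$, where $S'$ is a walk from $o$. The continuation is an independent walk $S''$ from $e$.

Extend both walks to infinite time. By the preceding estimates, their erasures in $Q_\ell$ change with probability $O(1/r)$. The same holds for the event that $S''$ avoids the erasure of $S'$, because an intersection of the two walks involving a time beyond $m/2$ has probability $O(m^{-2})$. On the avoidance event, Wilson's algorithm identifies the infinite erasures with the disjoint futures of $o$ and $e$ in $F$. Properties (a) and (b) now give
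\[
 \E\tilde\xi_t\le\E\phi_r+C/r\lesssim1/\log R.
\]

\emph{Summation.} Put $n_0=R^2r^{1/2}$. The times $t<m$ and $t>n_0$ contribute at most $m+CR^8n_0^{-3}$ to $\E\Psi$. Replacing $\xi_t$ by $\tilde\xi_t$ at the other times costs $O(n_0/r)$ in mean. The resulting sum is at most
\[
 \frac{C\mathcal O}{\log R}+\sum_{m\le t\le n_0}\ind_{\{S_{t-m}\in Q_{3R}\}}(\tilde\xi_t-\E\tilde\xi_t).
\]
Since $\tilde\xi_t$ is independent of $S[0,t-m]$, terms at least $2m$ apart are orthogonal. The last sum thus has $L^2$ norm $O(\sqrt{mn_0})$, and \eqref{eq:Psi} follows.
\end{proof}

\subsection{Moments of the return probability}
We now choose the scale $R$ in terms of $n$.

\begin{proof}[Proof of \eqref{eq:moment} in Theorem~\ref{thm:main}]
The lower bounds follow from the tightness of $a_d(n)/p_{2n}$. For $d\ge9$, the upper bounds follow from Lemma~\ref{lem:facts}(iv) and the inequality
\[
 p_{2n}\lesssim n^{-2/3}\bigl(1+m^2/|B_T(o,m)|\bigr),\qquad m=\lfloor n^{1/3}\rfloor,
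\]
from the proof of \cite[Lemma~4.5]{LLP}. Here $B_T$ denotes a ball in the tree metric.

For $d=6,7,8$ and large $n$, choose $R$ with $R^{-4}\asymp a_d(n)$. Thus $n$ has order $R^4$, $R^5$ or $R^6/\log R$, respectively. Lemmas~\ref{lem:stats} and~\ref{lem:eight} give $\|\Theta(o)\|_q\lesssim R^{-4}$ for every $q$. Lemma~\ref{lem:facts}(iii) gives the same bound for $1/|\mathcal K|$. For the last term of \eqref{eq:smooth} and $q\ge1$, Jensen's inequality, Cauchy--Schwarz and mass transport give
\[
 \E\Big(\frac1{|\mathcal K|}\sum_{x\in\mathcal K}\Theta(x)\Big)^q\le\Big(\E\frac1{|\mathcal K|}\Big)^{1/2}\Big(\E\sum_{x\in H\cap Q_R}\Theta(x)^{2q}\Big)^{1/2}\lesssim R^{-2}\big(\E[V_R\Theta(o)^{2q}]\big)^{1/2}\lesssim R^{-4q}.
\]

For $d=5$ and $1\le\lambda\le n^{4/3}$, take $R=n^{1/3}\lambda^{-1/4}$. If $p_{2n}>C\lambda n^{-4/3}$, then Lemma~\ref{lem:smooth} forces $\sM(o)>\lambda^{3/4}R$ or $\sW(o)>\lambda^{3/4}/R$. By Lemma~\ref{lem:stats}, this has probability $O(\lambda^{-3p/4})$. For larger $\lambda$ the event is empty. Integration gives the upper bound for $q<3p/4$.
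\end{proof}

For the first assertion of Theorem~\ref{thm:as}, apply Markov's inequality with $q>2/\varepsilon$ at the times $n=2^j$, with threshold $a_d(n)(\log n)^{\varepsilon/2}$. Then use the Borel--Cantelli lemma and the monotonicity of $p_{2n}$.

\section{Large returns}\label{sec:large}
Both remaining assertions come from forcing $T$ to avoid a prescribed region at a controlled cost.

\subsection{Avoiding boxes}
Decreasing events of the forest need not be positively correlated. The avoidance events below can nevertheless be imposed one after another.

\begin{lemma}[Avoidance]\label{lem:avoid}
There is $c_0>0$ with the following property. Condition on $\gamma$, and let $B_i=Q_{s_i}(z_i)$, $1\le i\le k$, be boxes with integer radii $s_i\ge1$ such that
\[
 \gamma\cap Q_{6s_i}(z_i)=\varnothing,\qquad s_i^{d-4}\sum_{v\in\gamma}g(z_i,v)\le c_0.
\]
Then $T$ avoids all the $B_i$ with probability at least $2^{-k}$. Conditioning further on this event decreases $T$ stochastically.
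\end{lemma}
\begin{proof}
Consider one box $B=Q_s(z)$. For $x\in Q_{2s}(z)$, run Wilson's algorithm from $x$ and apply Lemma~\ref{lem:weights} with $Y=\gamma$. With \eqref{eq:witness} and root monotonicity, this gives
\[
 \PP(T\cap B\ne\varnothing\mid\gamma)\le\sum_{x\in Q_{2s}(z)}\E[\omega_s(x,T);x\in T\mid\gamma]\lesssim s^{-4}\sum_{x\in Q_{2s}(z)}P_x(\tau_\gamma<\infty)\lesssim c_0.
\]
Choose $c_0$ so that this is at most $1/2$. Now reveal the futures of the vertices of $B_1,B_2,\ldots$ in turn. As long as none meets $\gamma$, they act as additional roots that do not belong to $T$. By Lemma~\ref{lem:facts}(i), the conditional law of $T$ is then dominated by its law given $\gamma$ alone. In particular, the next box is avoided with conditional probability at least $1/2$.
\end{proof}

\subsection{High moments in dimension five}
With polynomial probability, $H$ leaves a large cube through boundedly many edges.

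\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $d=5$, $R=2^J$ and $z=Re_1$, where $e_1$ is the first coordinate vector. Put $\Sigma=\{y:|y|=R\}$, and fix a large constant $j_0$.

\emph{Guiding the ray.} Consider the checkpoints $z-2^je_1$ for $j=J,J-1,\ldots,j_0$, followed by $z+2^je_1$ for $j=j_0,\ldots,J+2$. The first is $o$. For consecutive checkpoints at distance $2^j$, require the walk generating $\gamma$ to take $4^j$ steps, to stay within $2^j/10$ of the segment between them, and to finish within $2^j/100$ of the second. After the last checkpoint, require it to avoid $Q_{2R}$ forever and to contribute at most $C/R$ to $\sum_tg(o,S_t)$. Each of these $O(J)$ requirements has conditional probability at least $c$, so together they have probability at least $R^{-C}$.

On this event, every $y\in\Sigma$ with $\rho=|y-z|\ge C_0$ is at distance at least $c\rho$ from $\gamma$, and
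\[
 \sum_{v\in\gamma}g(y,v)\lesssim\sum_j4^j\max\{\rho,2^j\}^{-3}+1/R\lesssim1/\rho.
\]
For large $C_0$, we can cover these points by $O(J)$ boxes satisfying the hypotheses of Lemma~\ref{lem:avoid}. The radius of each is a small multiple of its distance from $z$. Hence $|H\cap\Sigma|\le C$ with probability at least $R^{-C}$.

\emph{The trap.} On that event, $A=H\cap Q_R$ has $|A|\ge R$ and $|\partial_HA|\le C$. Testing with $\ind_A$ shows that the walk killed outside $A$ has top eigenvalue at least $1-C/|A|$. If $n$ is the power of two with $n\le|A|<2n$, the trace formula gives
\[
 \sum_{x\in A}p_{2n}^H(x,x)\ge(1-C/|A|)^{2n}\ge c.
\]
So $p_{2n}^H(x,x)\ge c/n$ for some $x\in A$. There are polynomially many possible pairs $(x,n)$. By translation invariance, some deterministic $n\ge R/2$ satisfies $\PP(p_{2n}\ge c/n)\ge R^{-C'}$. For this $n$, we have $\E[(n^{4/3}p_{2n})^q]\gtrsim R^{q/3-C'}$, which is unbounded when $q>3C'$.
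\end{proof}

\subsection{Return fluctuations in dimensions eight and higher}
Here we confine the tree to a thin neighborhood of its ray, which lowers the volume while keeping the resistance large. Put $\beta(R)=R^2/\log R$ for $d=8$ and $\beta(R)=R^2$ for $d\ge9$.

We recall the voltages of \cite[Lemmas~2.10 and~2.12]{LLP}. Let $f_N$ equal one up to $\lfloor N/2\rfloor$, decrease linearly to zero at $N$, and vanish afterwards. For $x\in T$, let $j(x)$ be the index at which its future joins $\gamma$. Set
\[
 u(x)=\E[f_N(j(x))\mid H,\gamma],\qquad \Gamma=\sum_{i\ge0}\ \sum_{x\sim_Hr_i,\ j(x)>i}(f_N(i)-f_N(j(x)))^2.
\]
Then $\cE(u)=\E[\Gamma\mid H,\gamma]$ and $\E\Gamma\lesssim1/\beta(\sqrt N)$. The event $\mathcal D=\{\Past(r_{N-1})\not\subset Q_R\}$ has probability $O(N/R^2+e^{-cR^2/N})$. If $\PP(\mathcal D\mid H,\gamma)\le1/4$, then $(2u-1)_+$ equals one at $o$ and is supported in $Q_R$.

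\begin{proof}[Completion of the proof of Theorem~\ref{thm:as}]
Take $N=\lfloor aR^2\rfloor$, with $a$ so small that $\PP(\mathcal D)\le10^{-3}$. Fix a small $\varepsilon>0$, and let $\mathcal N$ be the set of points of $Q_R$ within distance $\varepsilon R$ of $\gamma$. All constants below are independent of $\varepsilon$ unless indicated, and $R$ is large.

\emph{Thinning the tree.} The lattice walk comes within $\varepsilon R$ of $x$ with probability $O((\varepsilon R/\langle x\rangle)^{d-2})$. Markov's inequality therefore gives a constant $K$ such that, with probability at least $1/2$, the ray satisfies
\begin{gather*}
 \PP(\mathcal D\mid\gamma)\le1/100,\qquad\E[\Gamma\mid\gamma]\le K/\beta(R),\\
 \sum_{v\in\gamma}\langle v/R\rangle^{2-d}\le KR^2,\qquad|\mathcal N|\le K\varepsilon^{d-2}R^d.
\end{gather*}
For such a ray, cover $Q_R\setminus\mathcal N$ by boxes centered in it, of radius $\lfloor\varepsilon'R\rfloor$. By the third condition, they satisfy the hypotheses of Lemma~\ref{lem:avoid} when $\varepsilon'=\varepsilon'(\varepsilon)$ is small. Their number is bounded in terms of $\varepsilon$.

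Let $\mathcal A$ be the event that the ray satisfies the four conditions and $H$ avoids these boxes. It is measurable with respect to $(H,\gamma)$, and $\PP(\mathcal A)\ge c(\varepsilon)$. Given $\gamma$, both $\Gamma$ and $\ind_{\mathcal D}$ increase with $T$. Lemma~\ref{lem:avoid} therefore gives $\PP(\mathcal D\mid\mathcal A)\le1/100$ and $\E[\cE(u)\mid\mathcal A]\le K/\beta(R)$. It also gives
\[
 \E[V_R\mid\gamma,\mathcal A]\le\sum_{v\in\gamma}\sum_{x\in\mathcal N}g(x,v)\lesssim|\mathcal N|^{2/d}\sum_{v\in\gamma}\langle v/R\rangle^{2-d}\lesssim\varepsilon R^4.
\]
By Markov's inequality, with probability at least $c(\varepsilon)/2$ the function $f=(2u-1)_+$ satisfies
\[
 f(o)=1,\qquad\cE(f)\lesssim1/\beta(R),\qquad\sum_x\pi(x)f(x)^2\lesssim\varepsilon R^4.
\]

\emph{The resolvent.} By \cite[Lemma~4.3]{LLP}, with the supremum over finitely supported $f\ne0$,
\[
 G_n(x):=\frac1{\pi(x)}\sum_{k\ge0}\Big(1+\frac1n\Big)^{-k-1}p_k^H(x,x)=\sup_f\frac{f(x)^2}{\cE(f)+n^{-1}\sum_y\pi(y)f(y)^2}.
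\]
Take $n=\lceil\varepsilon R^4\beta(R)\rceil$. Then $na_d(n)\lesssim\varepsilon^{1/3}\beta(R)$, while $G_n(o)\gtrsim\beta(R)$ on the event just constructed. Letting $R\to\infty$, we see that
\[
 \mathcal L(x):=\limsup_n\frac{G_n(x)}{na_d(n)}
\]
satisfies $\PP(\mathcal L(o)\ge c\varepsilon^{-1/3})>0$ for every small $\varepsilon$.

\emph{The almost-sure conclusion.} For neighbors $x,y$ in $H$, we have $|f(x)-f(y)|\le\cE(f)^{1/2}$, and hence $|G_n(x)^{1/2}-G_n(y)^{1/2}|\le1$. Since $na_d(n)\to\infty$, the function $\mathcal L$ is constant on each tree. As in \cite[Proposition~4.9]{LLP}, indistinguishability of the trees \cite[Theorem~1.1]{HN} and translation ergodicity of the forest \cite{BLPS} make this constant deterministic. It is therefore infinite. If $p_{2k}/a_d(k)$ were bounded in $k$, the series defining $G_n(o)$ would be $O(na_d(n))$. Thus $\limsup_np_{2n}/a_d(n)=\infty$ almost surely.
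\end{proof}

\section{Open questions}\label{sec:questions}
\begin{enumerate}[leftmargin=*]
\item In dimension five, let $q_c$ be the supremum of the orders $q$ for which \eqref{eq:moment} holds. Theorem~\ref{thm:main} gives $3/4<q_c<\infty$. Is $q_c>1$? What is the best exponent $\delta$ in Proposition~\ref{prop:small}?
\item For $d\ge6$, does $p_{2n}/a_d(n)$ have a stretched exponential upper tail? Can the factor $(\log n)^\varepsilon$ in Theorem~\ref{thm:as} be replaced by a power of $\log\log n$?
\item Does \eqref{eq:moment} hold for all negative $q$? This would give almost-sure lower bounds matching the first assertion of Theorem~\ref{thm:as}.
\end{enumerate}

\end{document}
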